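\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fr}{\operatorname{frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pencils and unique factorization domains with unmixed gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field. Freudenburg and Nagamine showed that the affine or unirational UFDs $B$ of transcendence degree $d$ over $k$ having an effective unmixed $\Z^{d-1}$-grading with $B_0=k$ are exactly the rings defined by trinomial data. This paper gives a short proof of both directions of their theorem in every characteristic. Apart from basic algebra, it uses only L\"uroth's Theorem and Nagata's Criterion. We also show that the hypothesis ``affine or unirational'' can be omitted.
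\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of any characteristic, and let $B=\bigoplus_{g\in G}B_g$ be a $k$-domain graded by $G\cong\Z^s$. One calls the grading {\bf effective} when the degrees $g$ with $B_g\ne 0$ generate $G$, and {\bf unmixed} when $B_g$ and $B_{-g}$ are both nonzero only for $g=0$. We are concerned with unique factorization domains (UFDs) for which $B_0=k$ and $s$ is one less than the transcendence degree of $B$.

Such rings are described in \cite{FN} by {\bf trinomial data} $\Delta$, which consist of the following.
\begin{itemize}
\item [($\Delta$.1)] Positive integers $r$ and $n_0,\hdots ,n_r$. We put $n=n_0+\cdots +n_r$.
\item [($\Delta$.2)] Vectors $\beta_i=(\beta_{i1},\hdots ,\beta_{in_i})$ of positive integers, $0\le i\le r$, for which the numbers $d_i=\gcd (\beta_{i1},\hdots ,\beta_{in_i})$ are pairwise relatively prime.
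\item [($\Delta$.3)] Pairwise different constants $\lambda_2,\hdots ,\lambda_r\in k^*$.
\end{itemize}
Take $n$ variables, arranged in blocks $T_i=\{ t_{i1},\hdots ,t_{in_i}\}$, and write $T_i^{\beta_i}=\prod_jt_{ij}^{\beta_{ij}}$. The ring attached to $\Delta$ is:
\[
k[\Delta ]=k[T_0,\hdots ,T_r]/(T_0^{\beta_0}+\lambda_iT_1^{\beta_1}+T_i^{\beta_i})_{2\le i\le r}
\]
Our purpose is to give a simple proof of the following theorem of Freudenburg and Nagamine.

\begin{theorem}\label{main} {\rm (\cite{FN}, Theorem 1.2)}
For a $k$-domain $B$ of finite transcendence degree $d\ge 2$, these five statements are equivalent.
\begin{enumerate}
\item There are trinomial data $\Delta$ and $m\in\N$ with $B\cong_kk[\Delta ]^{[m]}$.
\item $B$ is a unirational UFD and has an effective unmixed $\Z^{d-1}$-grading with $B_0=k$.
\item $B$ is an affine UFD and has an effective unmixed $\Z^{d-1}$-grading with $B_0=k$.
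\item $B$ is a unirational UFD, $B^*=k^*$, and $B$ has an effective $\Z^{d-1}$-grading with $B_0=k$.
\item $B$ is an affine UFD, $B^*=k^*$, and $B$ has an effective $\Z^{d-1}$-grading with $B_0=k$.
\end{enumerate}
\end{theorem}

By {\it Lemma\,\ref{basic}(c)}, (2) is equivalent to (4), and (3) to (5). {\it Theorem\,\ref{rings}} shows that (1) implies (4) and (5). Conversely, under either (4) or (5), {\it Proposition\,\ref{line}} shows that the homogeneous fractions of degree zero form a field $k(u/v)$, and {\it Theorem\,\ref{classify}} deduces (1) from this.

The main idea is to start from generators of the {\it group} $G$ rather than generators of the {\it ring} $B$. Take finitely many homogeneous primes whose degrees generate $G$, and enlarge this set by factoring finitely many members of the pencil $ku+kv$. Unique factorization then forces these primes to generate $B$, and the trinomials are the linear relations in the pencil. So finite generation is an outcome of the argument, and no ordering or minimality of the generators is needed. In {\it Section\,\ref{general}}, which is not used in the proof of {\it Theorem\,\ref{main}}, we add some theory of curves and show that the words ``affine'' and ``unirational'' can be deleted from (2)--(5). We have not seen this last statement in the literature.

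In \cite{Mori} and \cite{Ishida}, Mori and Ishida treated affine rings of dimension two and three, respectively; see also Kussin \cite{Kussin}. In \cite{HHS}, Hausen, Herppich and S\"uss treated affine rings of any dimension in characteristic zero, and \cite{HH,HW} extend this to more general gradings. The classification in these three papers rests on the theory of Cox rings, in particular on \cite{HS}. Our pencil is the algebraic counterpart of the quotient map to $\mathbb{P}^1$ used there.

In \cite{FN}, the unirational case is first reduced to the affine case by Knop's finiteness theorem \cite{Knop}, and a minimal system of generators is then analyzed by means of signature sequences. The affine case also uses the classification of one-dimensional affine UFDs, and the factoriality of $k[\Delta ]$ is quoted from \cite{DFN}. None of these is needed here. We do take from \cite{FN} and its predecessor \cite{FN18} the device of writing a L\"uroth generator as $u/v$ in lowest terms and splitting binary forms in $u,v$.

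Our treatment of $k[\Delta ]$ also has precedents. The grading is that of \cite{HHS,HH}. That a homogeneous element is a monomial times a binary form is known; see \cite{GZ}, Lemma 4, \cite{Rassolov}, Lemma 2, and, when every $n_i=1$, Geigle and Lenzing \cite{GL}. We prove this directly, with uniqueness, and read off from it all required properties of $k[\Delta ]$. The passage from homogeneous factorization to factoriality goes back to Anderson \cite{Anderson}. Other algebraic approaches to homogeneous factorization are given in \cite{Bechtold,GP}.

\medskip

\noindent {\bf Preliminaries.} A {\bf $k$-domain} is an integral domain $B\supset k$. We write $B^*$ for its units, $\fr (B)$ for its fraction field, and $B^{[m]}$, $B^{[\pm m]}$ for the polynomial and Laurent polynomial rings in $m$ variables. For a field $K$, put $K^{(m)}=\fr (K^{[m]})$. We call $B$ {\bf affine} if it is a finitely generated $k$-algebra, {\bf rational} if $\fr (B)\cong_kk^{(m)}$ for some $m$, and {\bf unirational} if $\fr (B)$ has a $k$-embedding in some $k^{(m)}$. All gradings satisfy $k\subset B_0$. We use two classical results.

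\smallskip

\noindent {\bf L\"uroth's Theorem} (see \cite{Igusa}). {\it A field $K$ with $k\subset K\subset k^{(m)}$ and $\trdeg_kK=1$ is isomorphic to $k^{(1)}$ over $k$.}

\smallskip

\noindent {\bf Nagata's Criterion} (\cite{Matsumura}, Theorem 20.2). {\it Let $R$ be a noetherian domain and $H\subset R$ a multiplicative set generated by units and prime elements. If $H^{-1}R$ is a UFD, then so is $R$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gradings}\label{gradings}

Let $G\cong\Z^s$, let $B$ be a nonzero $G$-graded $k$-algebra, and let $H$ be the set of its nonzero homogeneous elements. The two lemmas of this section are standard; compare \cite{FN}, Section 2.

\begin{lemma}\label{basic} The following hold.
\begin{itemize}
\item [{\bf (a)}] If $H$ is closed under multiplication, then $B$ is a domain.
\item [{\bf (b)}] If $B$ is a domain, then every divisor of an element of $H$ lies in $H$.
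\item [{\bf (c)}] If $B$ is a domain and $B_0=k$, then the grading is unmixed if and only if $B^*=k^*$.
\end{itemize}
\end{lemma}

\begin{proof} Order $G$ lexicographically. If $H$ is closed under multiplication and $a,b\ne 0$, then the highest term of $ab$ is the product of the highest terms of $a$ and $b$, and likewise for lowest terms. This gives (a) and (b).

For (c), the units of $B$ are homogeneous by (b). A nonzero $a\in B_g$ is a unit if and only if $B_{-g}\ne 0$, because any nonzero $b\in B_{-g}$ gives $ab\in k^*$. So $B^*=k^*$ if and only if $B_g$ and $B_{-g}$ are both nonzero only for $g=0$.
\end{proof}

When $B$ is a domain, $H^{-1}B$ is again $G$-graded, and its part of degree zero is the field:
\[
K=\{ a/b\, |\, a,b\in B_g\, ,\, b\ne 0\, ,\, g\in G\}
\]

\begin{lemma}\label{Laurent} If $B$ is a domain and the grading is effective, then $H^{-1}B\cong_KK^{[\pm s]}$. In particular, $\fr (B)\cong_KK^{(s)}$.
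\end{lemma}

\begin{proof} Choose homogeneous units $w_1,\hdots ,w_s$ of $H^{-1}B$ whose degrees are a basis of $G$. The component of degree $\sum e_i\deg w_i$ is $Kw_1^{e_1}\cdots w_s^{e_s}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pencils}\label{pencils}

Throughout this section we assume:
\begin{itemize}
\item [$(\ast )$] $B$ is a UFD of transcendence degree $d\ge 2$ over $k$, effectively graded by $G\cong\Z^{d-1}$, with $B_0=k$ and $B^*=k^*$.
\end{itemize}
By {\it Section\,\ref{gradings}}, $\trdeg_kK=1$, and the prime factors of a nonzero homogeneous element are homogeneous.

Given $\zeta\in K\setminus k$, write $\zeta =u/v$ in lowest terms. Then $u$ and $v$ are homogeneous of the same degree, which is nonzero since $\zeta\notin k$. We call the two-dimensional space $V=ku+kv$ the {\bf pencil} of $\zeta$, and its nonzero elements the {\bf members} of $V$. Observe the following.
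\begin{itemize}
\item [(P.1)] Members are non-units, and two non-proportional members are relatively prime. Indeed, two such members span $V$, so a common factor divides $u$ and $v$.
\item [(P.2)] Every nonzero element of $k(\zeta )$ is a quotient of two products of equally many members. Indeed, it is a quotient of two forms in $u,v$ of the same positive degree, and binary forms over $k$ split into linear factors.
\end{itemize}

\begin{proposition}\label{line} If $B$ satisfies $(\ast )$ and is unirational or affine, then $K=k(\zeta )$ for some $\zeta$.
\end{proposition}

\begin{proof} In the unirational case this is L\"uroth's Theorem, so let $B$ be affine. Factoring homogeneous generators gives $B=k[p_1,\hdots ,p_l]$ with homogeneous primes $p_i$. By (P.1), applied to any pencil, $B$ has infinitely many non-associate homogeneous primes. Let $u$ be one which is not associate to any $p_i$, and let $\delta =\deg u$. Since $B_{\delta}\ne 0$, it contains a monomial $v$ in the $p_i$, and $u$ does not divide $v$. We show that $K=k(u/v)$.

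First, any two nonzero $a,b\in B_g$ are linearly dependent modulo $uB$. To see this, use $\trdeg_kK=1$ to find a nonzero $\Phi\in k[X,Y]$ with $\Phi (u/v,a/b)=0$. After dividing by a power of $X$, we have $\Phi (0,Y)\ne 0$. Multiplying the relation by $(vb)^q$, where $q=\deg\Phi$, shows that $u$ divides $v^qF(a,b)$, where $F(Y,Z)=Z^q\Phi (0,Y/Z)$ is a nonzero binary form. So the prime $u$ divides $L(a,b)$ for some linear factor $L$ of $F$, as claimed. Since $B_g\cap uB=uB_{g-\delta}$, it follows that:
\begin{equation}\label{step}
\dim_kB_g\le\dim_kB_{g-\delta}+1\quad (g\in G)
\end{equation}
These dimensions are finite: the ideal generated by $B_g$ is generated by finitely many elements of $B_g$, and these span $B_g$ over $B_0=k$.

Now let $\dim_kB_g=e+1$, where $e\ge 0$. Applying (\ref{step}) $e$ times gives a nonzero $h\in B_{g-e\delta}$. Since $u/v$ is transcendental over $k$, the $e+1$ elements $hu^iv^{e-i}$, $0\le i\le e$, are linearly independent. They are therefore a basis of $B_g$, and every quotient of elements of $B_g$ lies in $k(u/v)$.
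\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The rings $k[\Delta ]$}\label{R-Delta}

Let $P=k[T_0,\hdots ,T_r,z_1,\hdots ,z_m]$, a polynomial ring in $N=n+m$ variables. Put $y_i=T_i^{\beta_i}$, let $\gamma_i\in\Z^N$ be the exponent vector of $y_i$, and define:
\[
\Lambda =\{ c_0\gamma_0+\cdots +c_r\gamma_r\, |\, c_i\in\Z\, ,\, c_0+\cdots +c_r=0\}\subset\Z^N
\]
The $\gamma_i$ are nonzero with disjoint supports, so $\Lambda$ has rank $r$. In the next lemma, the $\beta_i$ are arbitrary vectors of positive integers.

\begin{lemma}\label{lattice} $\Z^N/\Lambda$ is torsion-free if and only if $d_0,\hdots ,d_r$ are pairwise relatively prime.
\end{lemma}

\begin{proof} If a prime $\ell$ divides $d_i$ and $d_j$, $i\ne j$, then $(\gamma_i-\gamma_j)/\ell$ has order $\ell$ modulo $\Lambda$. Conversely, let the $d_i$ be pairwise relatively prime, and suppose that $\ell\alpha =\sum c_i\gamma_i$, where $\ell$ is prime, $\alpha\in\Z^N$ and $\sum c_i=0$. Then $\ell$ divides every $c_id_i$, so it divides all of the $c_i$ with at most one exception. As $\sum c_i=0$, there is no exception, and $\alpha\in\Lambda$.
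\end{proof}

\begin{theorem}\label{rings} For trinomial data $\Delta$, the ring $R=k[\Delta ]^{[m]}$ is an affine rational UFD of transcendence degree $N-r+1$, with $R^*=k^*$. It has an effective $\Z^{N-r}$-grading with $R_0=k$.
\end{theorem}

\begin{proof} By {\it Lemma\,\ref{lattice}}, $G=\Z^N/\Lambda\cong\Z^{N-r}$. Grade $P$ by assigning to each monomial the class of its exponent vector. All $y_i$ have the same degree, so the grading passes to $R=P/(y_0+\lambda_iy_1+y_i)_{2\le i\le r}$.

Call a monomial of $P$ {\bf standard} if no $y_i$ divides it. Since the $y_i$ have no variables in common, each monomial is uniquely a standard monomial times a monomial in the $y_i$. So the standard monomials are a basis of $P$ over the polynomial ring $k[y_0,\hdots ,y_r]$. The relations of $R$ are linear forms in this ring, and they reduce it to $A=k[y_0,y_1]\cong k^{[2]}$. Hence $R$ is a free $A$-module on the standard monomials $\mu$. If $A_e\subset A$ denotes the space of forms of degree $e$, then:
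\begin{equation}\label{normal}
R=\bigoplus_{\mu ,e}A_e\,\mu
\end{equation}
Each summand is homogeneous, and different summands have different degrees. Indeed, if $A_e\mu$ and $A_{e'}\mu'$ have the same degree, then $\mu /\mu'=\prod y_i^{c_i}$ in $\fr (P)$, with $\sum c_i=e'-e$. If $c_i>0$ then $y_i$ divides $\mu$, and if $c_i<0$ then $y_i$ divides $\mu'$. So all $c_i$ vanish, $\mu =\mu'$ and $e=e'$. Thus (\ref{normal}) is the decomposition of $R$ into its nonzero homogeneous components. In particular, $R_0=k$.

By ($\Delta$.3), the images of $y_0,\hdots ,y_r$ span distinct lines in $A_1$. Let $\LL$ consist of one nonzero element from each of the other lines. A nonzero form in $A$ is uniquely a constant times a monomial in $y_0,\hdots ,y_r$ and the elements of $\LL$. Let $\Pi$ consist of $\LL$ and the $N$ variables. By (\ref{normal}) and the decomposition of monomials above, the set $H$ of nonzero homogeneous elements of $R$ consists exactly of the finite products
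\begin{equation}\label{free}
c\prod_{p\in\Pi}p^{e_p}\quad (c\in k^*,\ e_p\in\N )
\end{equation}
and each element of $H$ has only one such expression.

It follows that $H$ is closed under multiplication, so $R$ is a domain by {\it Lemma\,\ref{basic}(a)}. The grading is effective, because the degrees of the variables generate $G$. Units lie in $H$ by {\it Lemma\,\ref{basic}(b)}, so uniqueness in (\ref{free}) gives $R^*=k^*$. Suppose that $p\in\Pi$ divides $ab$, where $a,b\in H$. Then $ab/p\in H$, so $p$ occurs in the expression (\ref{free}) of $a$ or of $b$. By {\it Lemma\,\ref{basic}(a)}, applied to $R/pR$, the element $p$ is prime.

Finally, (\ref{normal}) shows that the field of degree zero fractions is $K=k(y_0/y_1)\cong k^{(1)}$. By {\it Lemma\,\ref{Laurent}}, $H^{-1}R\cong K^{[\pm (N-r)]}$. So $\fr (R)\cong k^{(N-r+1)}$, and $R$ is a UFD by Nagata's Criterion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

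\section{Graded Affine and Unirational UFDs}\label{classification}

Together with {\it Proposition\,\ref{line}}, the next result completes the proof of {\it Theorem\,\ref{main}}.

\begin{theorem}\label{classify} If $B$ satisfies $(\ast )$ and $K=k(\zeta )$, then $B\cong_kk[\Delta ]^{[m]}$ for some trinomial data $\Delta$ and $m\in\N$.
\end{theorem}

\begin{proof} Let $V$ be the pencil of $\zeta$. Since the grading is effective, there is a finite set $S$ of non-associate homogeneous primes whose degrees generate $G$. By (P.1), each of them divides at most one member of $V$, up to scalars. So we can choose pairwise non-proportional members $f_0,\hdots ,f_r$, with $r\ge 1$, such that every member divisible by an element of $S$ is proportional to some $f_i$. Enlarge $S$ so that it contains the prime factors of all the $f_i$, up to associates. By (P.1), the property of $f_0,\hdots ,f_r$ just stated is preserved.

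Since $f_0,f_1$ is a basis of $V$, we can rescale $f_2,\hdots ,f_r$ to get
\begin{equation}\label{relations}
f_0+\lambda_if_1+f_i=0\quad (2\le i\le r)
\end{equation}
with distinct $\lambda_i\in k^*$. Let $t_{i1},\hdots ,t_{in_i}$ be the elements of $S$ which divide $f_i$. By (P.1), these blocks are nonempty and disjoint. Let $z_1,\hdots ,z_m$ be the remaining elements of $S$, and put $N=|S|$. Since $B^*=k^*$ and $k$ is algebraically closed, we can rescale each $t_{i1}$ to get $f_i=T_i^{\beta_i}$ for a vector $\beta_i$ of positive integers. Define $\gamma_i$ and $\Lambda\subset\Z^N$ as in {\it Section\,\ref{R-Delta}}.

Let $\LL$ consist of one member from each line of $V$ other than $kf_0,\hdots ,kf_r$. The elements of $S\cup\LL$ are pairwise relatively prime non-units of the UFD $B$. Therefore:
\begin{itemize}
\item [$(\dagger )$] A finite product $c\prod_{p\in S\cup\LL}p^{e_p}$, with $c\in k^*$ and $e_p\in\Z$, determines its exponents $e_p$, and it lies in $B$ only if they are all non-negative.
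\end{itemize}
On the other hand, (P.2) shows that each element of $K^*$ has the form:
\begin{equation}\label{degzero}
c\prod_{i=0}^rf_i^{c_i}\prod_{L\in\LL}L^{c_L}\qquad \Big( c\in k^*,\ c_i,c_L\in\Z ,\ \sum c_i+\sum c_L=0\Big)
\end{equation}

\medskip

\noindent {\bf Claim 1.} {\it $B=k[S]$.}

\medskip

\noindent {\it Proof of Claim 1.} Let $b\in B$ be nonzero and homogeneous. Some Laurent monomial $\mu$ in $S$ has the same degree as $b$, and then $b/\mu$ has the form (\ref{degzero}). So $b$ is a constant times a Laurent monomial in $S\cup\LL$. By $(\dagger )$, no exponent is negative. Since $\LL\subset kf_0+kf_1\subset k[S]$, we get $b\in k[S]$.

\medskip

\noindent {\bf Claim 2.} {\it $G\cong\Z^N/\Lambda$.}

\medskip

\noindent {\it Proof of Claim 2.} Taking degrees of Laurent monomials in $S$ defines a surjection $\Z^N\to G$. Its kernel contains $\Lambda$, as the $f_i$ have equal degrees. Conversely, a Laurent monomial in $S$ of degree zero has the form (\ref{degzero}). By $(\dagger )$, every $c_L$ is zero and the exponent vector of the monomial is $\sum c_i\gamma_i$, which lies in $\Lambda$.

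\medskip

Since $G\cong\Z^{d-1}$, {\it Claim\,2} gives $N-r+1=d$, and {\it Lemma\,\ref{lattice}} shows that $d_0,\hdots ,d_r$ are pairwise relatively prime. So the $n_i$, $\beta_i$ and $\lambda_i$ form trinomial data $\Delta$. By {\it Claim\,1} and (\ref{relations}), there is a surjection $k[\Delta ]^{[m]}\to B$. By {\it Theorem\,\ref{rings}}, both rings are affine domains of dimension $d$, so this is an isomorphism.
\end{proof}

\begin{remark} The proof also gives data which are reduced in the sense of \cite{FN}: either $r=1$ and $\beta_{01}=\beta_{11}=1$, or $r\ge 2$ and no $T_i^{\beta_i}$ is a single variable. If $r\ge 2$ and $f_i=t_{i1}$, then this element can be deleted from $S$ and from the list $f_0,\hdots ,f_r$, because another $f_j$ has the same degree. So it suffices to take $r$ minimal, and to note that $B\cong_kk^{[d]}$ when $r=1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

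\section{Application: Arbitrary Graded UFDs}\label{general}

The assumption that $B$ is affine or unirational entered only through {\it Proposition\,\ref{line}}. To remove it, we use the following facts about a smooth projective curve $C$ over $k$ with function field $E$. See \cite{Stichtenoth}, Chapter 1, and for the last one also \cite{Rosen}, Chapter 11.
\begin{itemize}
\item [(C.1)] A nonzero valuation $E^*\to\Z$ which vanishes on $k^*$ is a positive integer multiple of $\ord_x$ for a unique $x\in C$.
\item [(C.2)] For each $x\in C$, some element of $E\setminus k$ has $x$ as its only pole.
\item [(C.3)] Each $\zeta\in E\setminus k$ has $[E:k(\zeta )]$ zeros, counted with multiplicity.
\item [(C.4)] If $E\not\cong_kk^{(1)}$, then the divisor class group of $C$ has an element of order $\ell$ for each prime $\ell\ne {\rm char}\, k$.
\end{itemize}
The use of the class group to prove rationality is familiar from the affine case; see \cite{HW}. The additional point here is that $K$ is finitely generated.

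\begin{theorem}\label{arbitrary} Let $B$ be any UFD of finite transcendence degree $d\ge 2$ over $k$ having an effective unmixed $\Z^{d-1}$-grading with $B_0=k$. Then $B\cong_kk[\Delta ]^{[m]}$ for some trinomial data $\Delta$ and $m\in\N$. In particular, $B$ is affine and rational.
\end{theorem}

\begin{proof} By {\it Lemma\,\ref{basic}(c)}, $B$ satisfies $(\ast )$. By {\it Theorem\,\ref{classify}}, it suffices to show that $K\cong_kk^{(1)}$. For a prime $p\in B$, let $\ord_p$ be the corresponding valuation of $\fr (B)$.

Fix $\zeta =u/v\in K\setminus k$, with $u,v\in B$. Let $E\subset K$ be a finite extension of $k(\zeta )$, and let $C$ be its smooth projective curve. Given $x\in C$, choose $\varphi\in E\setminus k$ whose only pole is $x$. Since $B\cap K=k$, we have $\varphi\notin B$, so $\ord_p\varphi <0$ for some prime $p=p(x)$ of $B$. By (C.1), $\ord_p$ restricts on $E$ to a positive integer multiple of $\ord_x$. Different points give non-associate primes, so (C.3) yields:
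\[
[E:k(\zeta )]=\sum_{x\in C}\max (\ord_x\zeta ,0)\le\sum_{x\in C}\ord_{p(x)}u
\]
The right side is at most the number of prime factors of $u$, counted with multiplicity. This bound is independent of $E$, and $K$ is algebraic over $k(\zeta )$. Hence $K$ is finite over $k(\zeta )$, and we may take $E=K$.

Suppose that $K\not\cong_kk^{(1)}$. By (C.4), there are a prime $\ell$, a non-principal divisor $D$ on $C$, and $\varphi\in K^*$ with ${\rm div}(\varphi )=\ell D$. By (C.1), $\ell$ divides $\ord_p\varphi$ for every prime $p$ of $B$. The primes occurring in $\varphi$ are homogeneous, and every unit of $B$ is an $\ell$-th power in $k$. So $\varphi =h^{\ell}$ for a homogeneous $h\in H^{-1}B$. Since $G$ is torsion-free, $\deg h=0$, that is, $h\in K$. But then $D={\rm div}(h)$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
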